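\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\newtheorem{Question}{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\D{{\mathcal D}}
\def\TT{{\mathcal T}}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Genus rigidity for $1$-domination of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a degree $1$ map between knot exteriors is homotopic to a homeomorphism if it is $\pi_1$-injective on the complement of every minimal genus Seifert surface. It follows that a strict $1$-domination $k>k'$ lowers the genus whenever the minimal genus Seifert surfaces of $k$ are free, as they are for alternating, Montesinos and small knots. No assumption on the Gromov volume is needed. We deduce the sharp bound $g(k)$ for the length of a $1$-domination sequence starting at a free knot. We also describe the $1$-dominations between arbitrary knots which preserve both genus and Gromov volume.
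\end{abstract}

\tableofcontents

\section{Introduction}

Knots are tame and lie in $S^3$. We write $E(k)$, $g(k)$ and $V(k)$ for the exterior, genus and Gromov volume of a knot $k$. As in \cite{BBRW}, $k\ge k'$ means that there is a proper degree $1$ map $f:E(k)\to E(k')$, and $k>k'$ means that in addition $k\ne k'$. We always arrange that $f$ is a homeomorphism on the boundary. If $f$ is homotopic to a homeomorphism, then $k=k'$ \cite{GL}.

A Seifert surface is \emph{free} if cutting the exterior along it yields a handlebody. A knot is \emph{free} if all of its incompressible Seifert surfaces are. Fibred, small, alternating and Montesinos knots are free \cite[Section 5]{BBRW}.

\subsection{Earlier rigidity results}

If $k\ge k'$, then $g(k)\ge g(k')$ \cite{Ga} and $V(k)\ge V(k')$. The main theorem of Boileau, Boyer, Rolfsen and Wang \cite[Theorem 1]{BBRW} says that $k=k'$ if both inequalities are equalities and $E(k)$ has no essential torus of winding number zero. Without information on the volume, $k\ge k'$ was known to imply $k=k'$ in the following cases.
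\begin{enumerate}
\item $k$ is fibred and $g(k)=g(k')$ \cite[Corollary 2.3]{BW}.
\item $k$ is free and $\hat g(k)=\hat g(k')<\infty$, where $\hat g$ is the supremum of the genera of incompressible Seifert surfaces \cite[Proposition 14]{BBRW}.
\item The Alexander polynomials have the same degree and the commutator subgroup of $\pi_1E(k)$ is transfinitely $p$-nilpotent. This covers alternating $k$ when the leading coefficient of $\Delta_k$ is a prime power. See \cite[Section 6]{BBRW}, which follows Gordon \cite{Go}.
\end{enumerate}
Boileau and Friedl \cite{BF} give criteria of another kind, involving finite covers. Recently S\'anchez-Peralta \cite{SP} extended the genus inequality to all epimorphisms of knot groups.

\subsection{Statement of results}

Our first theorem needs only the genus.

\begin{Theorem}[Rigidity]\label{genus}
Let $f:E(k)\to E(k')$ be a degree $1$ map, and suppose that $g(k)=g(k')$. If every minimal genus Seifert surface of $k$ is free, then $k=k'$.

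More generally, $f$ is homotopic to a homeomorphism if and only if $f_*$ is injective on $\pi_1U$ for every compact connected $3$-manifold $U\subset E(k)$ which is bounded by closed incompressible surfaces and misses some minimal genus Seifert surface.
\end{Theorem}

Some hypothesis on $k$ is needed in the first statement, by \cite[Example 1]{BBRW}. The theorem follows from a result which assumes nothing about either knot.

\begin{Theorem}\label{inject}
Let $f:E(k)\to E(k')$ be a degree $1$ map. If $f_*$ is injective on $\pi_1(E(k)\setminus S)$ for every minimal genus Seifert surface $S$ of $k$, then $f$ is homotopic to a homeomorphism.
\end{Theorem}

We also remove the hypothesis on tori from \cite[Theorem 1]{BBRW}. For a non-trivial knot $k$, let $E_0(k)$ be the union of the JSJ pieces on which the abelianization $\pi_1E(k)\to\Z$ is non-zero. It is connected and contains $\partial E(k)$. The rest of $E(k)$ consists of the exteriors of companions $c_1,\dots,c_r$ of winding number zero.

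\begin{Theorem}\label{volume}
Let $f:E(k)\to E(k')$ be a degree $1$ map between exteriors of non-trivial knots with $g(k)=g(k')$ and $V(k)=V(k')$. Then $f$ is homotopic to a map which restricts to a homeomorphism $E_0(k)\to E_0(k')$ and to degree $1$ maps $E(c_i)\to E(c_i')$. Moreover $V(c_i)=V(c_i')$ for each $i$.

Conversely, replacing each $c_i$ by a non-trivial knot $c_i'\le c_i$ of the same volume produces a knot $k'\le k$ with the genus and volume of $k$.
\end{Theorem}

The case $r=0$ is \cite[Theorem 1]{BBRW}.

\subsection{Outline of the paper}

Section \ref{l2} collects what we need from $\ell^2$-homology and reduces Theorem \ref{genus} to Theorem \ref{inject}. It rests on a theorem of Herrmann \cite{He} and on an argument of Antol\'in and Jaikin-Zapirain \cite{AJ}.

Section \ref{main} proves Theorem \ref{inject}. We move a minimal genus Seifert surface of $k$ through the infinite cyclic cover, one fundamental domain at a time, until its image lies in a Seifert surface of $k'$. This way of moving surfaces is in the spirit of Kakimizu \cite{Ka}, and the guts of Agol and Zhang \cite{AZ} suggested the decomposition that we use.

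Section \ref{vol} proves Theorem \ref{volume}. Section \ref{apps} gives applications to $1$-domination sequences, to alternating knots, and to the case of equality in \cite{SP}.

\section{$\ell^2$-homology and minimal genus Seifert surfaces}\label{l2}

Theorems \ref{genus} and \ref{inject} are immediate if either knot is trivial, so we assume that neither is. Put $E=E(k)$, $E'=E(k')$ and $g=g(k)$. Let $\phi,\phi'$ be the abelianizations, with $\phi=\phi'\circ f_*$. The map $f$ lifts to a map $E_\infty\to E'_\infty$ of infinite cyclic covers which commutes with the generating deck transformation $t$. Write $\lambda$ for the longitude of either knot, and put $K'=\pi_1E'_\infty$.

Fix a minimal genus Seifert surface $S'$ of $k'$, with lifts $S'_j=t^jS'_0$. For $-\infty\le a\le b\le\infty$, let $Z_{a,b}$ be the part of $E'_\infty$ between $S'_a$ and $S'_b$. With base points on the boundary annulus, put
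$$A_b=\pi_1Z_{-\infty,b},\qquad B_a=\pi_1Z_{a,\infty},\qquad P'_b=\pi_1S'_b=A_b\cap B_b .$$
Let $\TT_b$ be the Bass--Serre tree of $K'=A_b*_{P'_b}B_b$. The cosets of $A_b$ are its \emph{lower} vertices, and those of $B_b$ are its \emph{upper} vertices.

Let $\D$ be the Linnell ring of $G'=\pi_1E'$. For a space mapping to $E'$, the symbol $H_*$ denotes homology with local coefficients in $\D$ unless other coefficients are shown. Write $\beta(J)$ for the first $\ell^2$-Betti number of a group $J$. We use the following facts.

\begin{itemize}
\item[(D1)] $\D$ is a skew field. Each subgroup $J\le G'$ generates a skew subfield $\D_J$, the multiplication $\D_J\otimes_{\Z J}\Z G'\to\D$ is injective, and $\dim H_i(J)$ is the $i$th $\ell^2$-Betti number of $J$. See \cite{Li} and \cite[Theorem 3.2]{FL}, or the summary in \cite[Section 2.2]{SP}.
\item[(D2)] If $X$ is a compact orientable irreducible $3$-manifold with non-empty boundary and infinite fundamental group, then $\beta(\pi_1X)=-\chi(X)$ and the other $\ell^2$-Betti numbers vanish \cite[Theorem 4.1]{Lu}. A free group of rank $r\ge1$, possibly infinite, has $\beta=r-1$. For infinite groups, $\beta(J_1*J_2)=\beta(J_1)+\beta(J_2)+1$.
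\item[(D3)] If $(N,R_+,R_-,\gamma)$ is a connected taut balanced sutured manifold with $\pi_1N$ infinite and $R_\pm,\gamma$ incompressible, then the $\ell^2$-Betti numbers of $(N,R_+)$ and of $(N,R_-)$ vanish \cite[Theorem 1.1]{He}.
\end{itemize}

Fact (D3) applies to the region between two disjoint minimal genus Seifert surfaces, and to a knot exterior cut along one.

The next proposition is a topological form of the argument in \cite{AJ} that $\ell^2$-independent subgroups are inert.

\begin{Proposition}\label{inert}
Let $Y\to E'_\infty$ be the cover with group $J\le K'$, and let $Y_Z$ be the preimage of $Z=Z_{a,b}$. Then $H_1(Y_Z)\to H_1(Y)$ is injective. In particular, the sum of $\beta$ over the fundamental groups of the components of $Y_Z$ is at most $\beta(J)$.
\end{Proposition}

\begin{proof}
By (D3) and excision, $H_*(E'_\infty,Z)=0$. Each $Z_{j,j+1}$ collapses, starting from its boundary annulus, to a $2$-complex containing $S'_j\cup S'_{j+1}$. So up to homotopy, $(E'_\infty,Z)$ is a relative complex of dimension $2$. Let $C_2\to C_1$ be its boundary map, a map of free $\Z K'$-modules. It is injective after applying $\D\otimes_{\Z K'}-$.

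By (D1), $\D_J\otimes_{\Z J}C_i$ embeds in $\D\otimes_{\Z K'}C_i$. So the boundary map is also injective after applying $\D_J\otimes_{\Z J}-$. Hence $H_2(Y,Y_Z)=0$.
\end{proof}

Taking $J$ free of rank two and $Z=Z_{-\infty,b}$, we obtain:
\begin{equation}\label{unique}
\text{a non-abelian free subgroup of $K'$ fixes at most one lower vertex of $\TT_b$.}
\end{equation}
The same holds for upper vertices.

\begin{Proposition}\label{handles}
Suppose that $g(k')=g$. Let $S$ be a minimal genus Seifert surface of $k$, and let $M$ be either $S\times I$ or $E$ cut along $S$. Write $M$ as a union of $1$-handles and disjoint pieces $U_i$, each a ball or a manifold with incompressible boundary. If $f_*$ is injective on each $\pi_1U_i$, then it is injective on $\pi_1M$.
\end{Proposition}

\begin{proof}
Lift $M$ to $E_\infty$. Choose $n$ so large that $Z=Z_{-n,n}$ contains $f(M)$ and $f_*[S]=[S'_0]$ in $H_2(Z,\partial_0Z;\Z)$, where $\partial_0Z=Z\cap\partial E'_\infty$. Cap product with $[S'_0]$ is the composite
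$$H^1(Z,\partial_0Z;\D)\to H^1(S'_0,\partial S'_0;\D)\to H_1(S'_0)\to H_1(Z).$$
All three maps are isomorphisms, by (D3) and Poincar\'e--Lefschetz duality. Since $x\cap[S'_0]=f_*(f^*x\cap[S])$, the map $H_1(S)\to H_1(Z)$ is onto. Hence so is $H_1(M)\to H_1(Z)$.

The target has dimension $2g-1$. We have $H_0(M)=0$ because $f_*\lambda\neq1$, and $H_2(M)=0$ by (D2) applied to the $U_i$. So $\dim H_1(M)=-\chi(M)=2g-1$, and $H_1(M)\to H_1(Z)$ is injective.

Let $\widehat M\to M$ be the cover corresponding to the kernel of $f_*$, with deck group $H\le G'$. Every lift of a $U_i$ is simply connected. So the kernel is free, and $H_1(\widehat M;\Z)$ embeds in $(\Z H)^m$ by intersection with the lifted cocores of the $m$ handles. If the kernel is non-trivial, it therefore contains a loop with non-zero image in $(\Z H)^m\subset\D^m$. This loop defines a non-zero class in $H_1(M)$. The class dies in $H_1(Z)$, since the image of the loop is null-homotopic. This is a contradiction.
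\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}, assuming Theorem \ref{inject}]
The condition on the submanifolds $U$ is clearly necessary. Suppose that it holds, and cut $E$ along any minimal genus Seifert surface. Each $U_i$ in Proposition \ref{handles} is a ball or is bounded by closed incompressible surfaces of $E$. So $f_*$ is injective on the complement of the surface, and Theorem \ref{inject} applies. A handlebody contains no closed incompressible surface, so the condition is vacuous when all minimal genus Seifert surfaces are free.
\end{proof}

\section{Rigidity via Seifert surfaces}\label{main}

In this section we do not assume that $g(k')=g$.

\subsection{Reduction to one fundamental domain}

Consider the fundamental domain in $E_\infty$ between two consecutive lifts of a minimal genus Seifert surface. A \emph{level surface} is a connected orientable surface of genus $g$ in this domain, bounded by a longitude in $\partial E_\infty$. After a small isotopy it projects to a minimal genus Seifert surface of $k$.

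A \emph{block} $N$ is the region between two disjoint level surfaces. We denote its bottom by $S$, its top by $\Sigma$, and the annulus $N\cap\partial E_\infty$ by $\gamma$. Note that $\chi(N)=\chi(S)=1-2g$.

For a connected set $W\subset E_\infty$ which meets $\partial E_\infty$ in a longitude or in an annulus around one, let $\Pi(W)\le K'$ be the image of $\pi_1W$. We take the base point on $\partial E_\infty$. The subgroup does not depend on this choice, because it contains $\lambda$.

\begin{Proposition}\label{key}
Let $N$ be a block such that $f_*$ is injective on $\pi_1N$. Suppose that $\Pi(S)\le A_b$ and $\Pi(\Sigma)\le B_a$, where $a\le b$. Then $N$ contains a level surface $F$ with $\Pi(F)\le A_b\cap B_a$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{inject}, assuming Proposition \ref{key}]
Choose a lift $S\subset E_\infty$ of a minimal genus Seifert surface, and integers $a\le b$, so that $\Pi(S)\le A_b\cap B_a$ and $b-a$ is as small as possible. Then $\Pi(tS)\le B_{a+1}$. If $a<b$, Proposition \ref{key} applied to the block between $S$ and $tS$ gives a surface $F$ with $\Pi(F)\le A_b\cap B_{a+1}$, contrary to our choice. Hence $\Pi(S)\le P'_b$.

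Now regard $S$ as a surface in $E$. We may homotope $f$ so that it maps $S$ into $S'$. This map is $\pi_1$-injective and a homeomorphism on the boundary, so it is homotopic to a homeomorphism. Thus we may assume that $f$ takes a regular neighbourhood of $S\cup\partial E$ homeomorphically to one of $S'\cup\partial E'$. We may also assume that the other components of $f^{-1}(S')$ are closed incompressible surfaces. There are in fact none: such a component lies in $E\setminus S$, so its group would inject into the free group $\pi_1S'$.

So $f$ restricts to a map between the manifolds cut along $S$ and $S'$. This map is $\pi_1$-injective by hypothesis, and $\pi_1$-surjective because it has degree $1$. Therefore $f_*$ is an isomorphism of HNN extensions. By Waldhausen's theorem \cite[Theorem 6.1]{Wa}, $f$ is homotopic to a homeomorphism.
\end{proof}

\subsection{Characteristic submanifolds}

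Write $\Fr$ for the frontier of a submanifold. Let $C$ be a compact orientable irreducible $3$-manifold, and let $\gamma\subset\partial C$ be an annulus whose core is null-homologous but not null-homotopic in $C$. Call $(C,\gamma)$ \emph{admissible} if $\partial C\setminus\gamma$ is incompressible. Blocks are admissible.

For an admissible pair, the completion of the boundary pattern $\{\gamma\}$ is useful in Johannson's sense. Its characteristic submanifold $\Theta(C)$ is a union of $I$-bundles and Seifert fibred spaces. It contains $\gamma$, and its frontier consists of incompressible annuli and tori. We need three results.

\begin{itemize}
\item[(J1)] A homotopy equivalence of admissible pairs $(N,\gamma)\to(C,\gamma')$ is homotopic to one which sends $\Theta(N)$ to $\Theta(C)$ and restricts to a homeomorphism $\overline{N\setminus\Theta(N)}\to\overline{C\setminus\Theta(C)}$ respecting frontiers. This is Johannson's classification theorem \cite[Theorem 24.2]{Jo}; see also \cite[Section 2.11]{CM}.
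\item[(J2)] For a block $N$, a finitely generated non-abelian subgroup of $\pi_1N$ which is conjugate into both $\pi_1S$ and $\pi_1\Sigma$ is conjugate into the group of a component of $\Theta(N)$. This is a case of the enclosing property \cite{Jo,JS}.
\item[(J3)] Let $R$ and $\Phi$ be disjoint compact incompressible surfaces in the boundary of a compact orientable irreducible $3$-manifold. Suppose that each component of $R$ has negative Euler characteristic and is homotopic into $\Phi$. Then there is an embedded product $R\times I$ joining $R$ to a subsurface of $\Phi$. This is the enclosing property for the characteristic pair relative to $R\cup\Phi$ \cite{JS}.
\end{itemize}

\subsection{Proof of Proposition \ref{key}}

Suppose that $N$ contains a level surface $F$ with $\Pi(F)\le A_b$ which is not parallel to $S$. Then we replace $N$ by the block between $F$ and $\Sigma$. We proceed similarly at the top. By Kneser--Haken finiteness this process stops, so we may assume:
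\begin{quote}
$(*)$ Every level surface $F\subset N$ with $\Pi(F)\le A_b$ is parallel to $S$, and every one with $\Pi(F)\le B_a$ is parallel to $\Sigma$.
\end{quote}
Identify $\pi_1N$ with $H=\Pi(N)$, and put $P=\Pi(S)$ and $H^-=H\cap A_b$. The \emph{pieces} of $N$ are the components of $\Theta(N)$ and of $\overline{N\setminus\Theta(N)}$. The proof proceeds through seven claims.

\begin{Claim}\label{euler}
Let $W\subset N\setminus\Sigma$ be a compact connected aspherical neighbourhood of $S$ which meets $\gamma$ in an annulus. Then $\chi(W)\le\chi(S)$. If equality holds, the component of $\Fr W$ which meets $\gamma$ is a level surface.
\end{Claim}

\begin{proof}
That component $F$ is a Seifert surface, so $\chi(F)\le\chi(S)$. No component of $\partial W$ is a sphere. Hence $2\chi(W)=\chi(\partial W)\le\chi(S)+\chi(F)$.
\end{proof}

\begin{Claim}\label{balanced}
Every piece $X$ satisfies $\chi(X\cap S)=\chi(X)=\chi(X\cap\Sigma)$.
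\end{Claim}

\begin{proof}
If $X$ meets $S$, apply Claim \ref{euler} to a regular neighbourhood of $S\cup X$, pushed off $\Sigma$. This gives $\chi(X)\le\chi(X\cap S)$. The same inequality holds when $X$ misses $S$, since $\chi(X)\le0$. Summing over all pieces gives $\chi(N)\le\chi(S)$. That is an equality, so each of the inequalities is. The argument for $\Sigma$ is the same.
\end{proof}

Consequently a component of $\Theta(N)$ with $\chi<0$ is a product $R\times I$ with one lid in $S$ and the other in $\Sigma$. We call it a \emph{window}. The main step is to show that all other pieces have $\chi=0$.

\begin{Claim}\label{free}
Neither $H$ nor $H^-$ is a non-trivial free product with $\lambda$ in a factor.
\end{Claim}

\begin{proof}
Both groups contain $P$. Both have $\beta\le 2g-1$, by (D2) and Proposition \ref{inert}. Suppose that one of them equals $J_1*J_2$, with $\lambda\in J_1$ and $J_2\ne1$. The group of a surface with connected boundary is freely indecomposable relative to the boundary, so $P\le J_1$. By (D3) the map $H_1(P)\to H_1(H)$ is injective, so $\beta(J_1)\ge2g-1$. Then $\beta(J_1*J_2)\ge2g$, a contradiction.
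\end{proof}

\begin{Claim}\label{core}
There is an admissible pair $(C,\gamma')$ with a homotopy equivalence $(N,\gamma)\to(C,\gamma')$, and a compact connected submanifold $W'\subset C$, such that $\Fr W'$ is incompressible, $W'\cap\partial C$ is an annulus in $\gamma'$, and $\pi_1W'=H^-$.
\end{Claim}

\begin{proof}
Let $Y\to E'_\infty$ be the cover with group $H$. Cut $Y$ into regions along the preimage of $S'_b$. The base region $Y_0$ has group $H^-$, and $\partial Y_0$ contains an annulus $\gamma'\subset\partial Y$ with core $\lambda$.

By Proposition \ref{inert}, the cutting surfaces have finite $\beta$, so their groups are finitely generated. As $H$ is finitely generated, it is carried by a connected union of finitely many regions, which we take to include $Y_0$. The groups of these regions are then finitely generated too.

Choose compact cores of the surfaces between these regions. By McCullough's relative core theorem \cite{Mc}, each of the regions has a compact irreducible core meeting its boundary exactly in the chosen subsurfaces, together with $\gamma'$ in the case of $Y_0$. The union $C$ of these cores is a compact irreducible core of $Y$. The lift $N\to Y$ of $f$ is a homotopy equivalence, and it deforms to a homotopy equivalence $(N,\gamma)\to(C,\gamma')$.

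Let $W'$ be the core of $Y_0$, shrunk away from $\partial C\setminus\gamma'$. A compressing disc for $\partial C\setminus\gamma'$ in $C$, or for $\Fr W'$ in $W'$, would contradict Claim \ref{free}. Since $W'$ is $\pi_1$-injective in $C$, the claim follows.
\end{proof}

\begin{Claim}\label{lower}
Let $X$ be a component of $\overline{N\setminus\Theta(N)}$ with $\chi(X)<0$, and put $J=\pi_1X$. Write $J_x$ for the stabilizer in $J$ of a lower vertex $x$ of $\TT_b$. Then $\sum\beta(J_x)=\beta(J)$, the sum being over the $J$-orbits of lower vertices. Moreover every $J_x$ with $\beta(J_x)>0$ is conjugate in $H$ into $P$.
\end{Claim}

\begin{proof}
By (J1), we may regard $X$ as a submanifold of $C$ as well as of $N$. We will intersect it with $W'$ in $C$, and then use the result in $N$ to build a level surface.

Isotope $W'$ so that $\Fr W'$ meets $\Fr X$ minimally. The intersection consists of closed curves, essential in both surfaces. In the universal cover of $C$, a lift of a component of $\Fr W'$ meets a lift of a component of $\Fr X$ in at most one line. Indeed, two such lines would have the same stabilizer and would cobound a strip in each surface. Then \cite[Proposition 5.4]{Wa} would provide a product region across which the intersection could be reduced. It follows that a lift of $W'$ meets a lift of $X$ in a connected set.

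The lifts of $W'$ correspond to the lower vertices in the $H$-orbit of $A_b$. So the components of $W_X=W'\cap X$ have fundamental groups $J_x$, for lower vertices $x$ in distinct $J$-orbits. The frontier $\Phi$ of $W_X$ in $X$ is incompressible. Viewed in $N$, the manifold $W_X$ misses $S\cup\Sigma$.

Let $R$ be the union of the components of $X\cap S$ with $\chi<0$. Then $\chi(R)=\chi(X)=-\beta(J)$, by Claim \ref{balanced} and (D2). Let $\widetilde X$ be the lift of $X$ with stabilizer $J$. Consider a lift $\widetilde R\subset\widetilde X$ of a component of $R$, with stabilizer $Q$. The group $Q$ is non-abelian free and conjugate in $H$ into $P\le H^-$. So it preserves a lift $\widetilde W$ of $W'$, and by \eqref{unique} it preserves no other. This lift meets $\widetilde X$. Otherwise $Q$ would preserve the component of $\Fr\widetilde X$ separating the two, whose stabilizer is abelian.

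In the tree dual to the preimage of $\Phi$ in $\widetilde X$, the group $Q$ fixes the path from the region containing $\widetilde R$ to the region $\widetilde W\cap\widetilde X$. This path cannot pass through another lift of $W'$, so it is a single edge. Thus every component of $R$ is homotopic into $\Phi$ within $\overline{X\setminus W_X}$. By (J3), there is an embedded product $R\times I$ joining $R$ to $\Phi$ in that manifold.

Let $W_X^0$ be the union of the components of $W_X$ which this product reaches. Let $W$ be a regular neighbourhood in $N$ of $S\cup(R\times I)\cup W_X^0$. It is a graph of aspherical spaces with injective edge maps, hence aspherical. Summing over the components of $W_X^0$, we get from (D2) and Proposition \ref{inert} that
$$\chi(W)=\chi(S)-\chi(R)+\chi(W_X^0)=\chi(S)+\beta(J)-\sum\beta(J_x)\ \ge\ \chi(S).$$
By Claim \ref{euler}, equality holds. So the components of $W_X^0$ already account for all of $\beta(J)$, and by Proposition \ref{inert} every other orbit of lower vertices has $\beta(J_x)=0$.

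Claim \ref{euler} also gives a level surface $F\subset\Fr W$. In the graph of groups for $\pi_1W$, each vertex group fixes a lower vertex of $\TT_b$, and the edge groups are non-abelian free. By \eqref{unique}, $\Pi(W)$ fixes the same lower vertex as $P$. Thus $\Pi(F)\le\Pi(W)\le A_b$, and $F$ is parallel to $S$ by $(*)$. Since $W$ lies in the product between them, $\Pi(W)=P$. So the groups of the components of $W_X^0$ are conjugate into $P$.
\end{proof}

\begin{Claim}\label{nopiece}
Every piece of $N$ which is not a window has $\chi=0$.
\end{Claim}

\begin{proof}
Otherwise there is a piece $X$ as in Claim \ref{lower}. Let $Y\to E'_\infty$ be the cover with group $J=\pi_1X$. Let $Y^-$, $Y^+$ and $Y^0=Y^-\cap Y^+$ be the preimages of $Z_{-\infty,b}$, $Z_{a,\infty}$ and $Z_{a,b}$. Claim \ref{lower} gives $\dim H_1(Y^-)=\beta(J)$. The hypotheses are symmetric under exchanging top and bottom, so also $\dim H_1(Y^+)=\beta(J)$. Since $\beta(J)>0$, the exact sequence
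$$H_1(Y^0)\to H_1(Y^-)\oplus H_1(Y^+)\to H_1(Y)$$
shows that some component of $Y^0$ has a group $J_0$ with $\beta(J_0)>0$. In particular $J_0$ is non-abelian.

By Proposition \ref{inert}, $H_1(J_0)$ injects into $H_1(Y)$. So the components of $Y^-$ and $Y^+$ containing this component have $\beta>0$. By Claim \ref{lower} and its symmetric version, $J_0$ is conjugate in $H$ into both $\pi_1S$ and $\pi_1\Sigma$. By (J2), a rank two free subgroup of $J_0$ is conjugate into the group of a component of $\Theta(N)$. It also lies in $\pi_1X$, so it preserves a lift of a component of $\Fr X$. This is impossible, as those components are annuli and tori.
\end{proof}

\begin{Claim}\label{last}
There is a level surface $F\subset N$ with $\Pi(F)\le A_b\cap B_a$.
\end{Claim}

\begin{proof}
Let $x_0$ be the vertex $A_b$ of $\TT_b$, and let $e$ be the edge joining it to $B_b$. The set $\TT^+=B_a\cdot e$ is a subtree with stabilizer $B_a$. It contains every edge at each of its upper vertices, and its translates partition the edges of $\TT_b$. Let $\widetilde S$ and $\widetilde\Sigma$ be the base lifts of $S$ and $\Sigma$ to the universal cover $\widetilde N$. We construct an $H$-equivariant map $\rho:\widetilde N\to\TT_b$ with
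$$\rho(\widetilde S)=x_0\qquad\text{and}\qquad\rho(\widetilde\Sigma)\subset\TT^+ .$$

The union of $S$, $\gamma$ and the windows deformation retracts to $S$. Let $\rho$ take the value $hx_0$ on the lift of this union which contains $h\widetilde S$. Suppose that a lift of a window joins $h\widetilde S$ to $h'\widetilde\Sigma$. Its stabilizer is non-abelian free, fixes $hx_0$, and preserves $h'\TT^+$. It therefore fixes the point of $h'\TT^+$ nearest to $hx_0$, which is a lower vertex. By \eqref{unique}, $hx_0\in h'\TT^+$. Also $x_0\in\TT^+$. So the condition on $\widetilde\Sigma$ holds wherever $\rho$ has been defined.

By Claims \ref{balanced} and \ref{nopiece}, the rest of $\Sigma$ consists of annuli. Map each lift of such an annulus across the geodesic joining the values at its two sides. This geodesic is fixed by the stabilizer of the lift and lies in the required translate of $\TT^+$. Finally, extend $\rho$ equivariantly over $\widetilde N$.

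The preimage of the midpoints of the edges descends to a surface $\Omega$ in the union $N_0$ of the pieces with $\chi=0$. Its boundary consists of essential curves in $\Sigma$. By the usual homotopies, supported in the interior of $N_0$, we make $\Omega$ incompressible and remove its spheres. The group of each component of $N_0$ has $\beta=0$. By Proposition \ref{inert} with $Z=S'_b$, it meets each edge stabilizer in a free group with $\beta=0$, that is, in a cyclic group. Hence $\Omega$ is a union of annuli.

Cut $N$ along $\Omega$, and let $W$ be the component containing $S$. Let $F$ be the component of $\overline{\partial W\setminus(S\cup\gamma)}$ which contains $\partial\Sigma$. It is assembled from disjoint essential subsurfaces of $\Sigma$ and from annuli of $\Omega$. So $\chi(F)\ge\chi(\Sigma)$, and $F$ becomes a level surface when pushed into $N$. Clearly $\Pi(F)\le\Pi(W)\le A_b$.

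The base lift of $F$ lies in the component of the preimage of $\Sigma\cup\Omega$ which contains $\widetilde\Sigma$. If a lift of an annulus of $\Omega$ joins $h\widetilde\Sigma$ to $h'\widetilde\Sigma$, then $h\TT^+$ and $h'\TT^+$ share an edge and so are equal. Thus the stabilizer of this component preserves $\TT^+$, and $\Pi(F)\le B_a$.
\end{proof}

This proves Proposition \ref{key}, and with it Theorems \ref{inject} and \ref{genus}.

\section{Rigidity via genus and Gromov volume}\label{vol}

We now prove Theorem \ref{volume}. Soma's theorem \cite{So} says that a degree $1$ map between Haken manifolds with toral boundary and equal Gromov volumes is homotopic to one which restricts to a homeomorphism between the unions of the hyperbolic pieces. We assume that $f$ has this form. The first two claims adapt the proof of \cite[Theorem 1]{BBRW}.

A Seifert piece of a knot exterior is a torus knot exterior, a cable space or a composing space. Its fibre $\xi$ is never the longitude of its outer boundary torus. So if the piece lies in $E_0(k)$, then $\phi(\xi)\ne0$ and $\phi$ is non-zero on all of its boundary tori. In particular, each torus $\partial E(c_i)$ lies on a hyperbolic piece of $E_0(k)$. The same holds for $k'$.

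\begin{Claim}\label{pieces}
The map $f_*$ is injective on the group of each JSJ piece $X\subset E_0(k)$.
\end{Claim}

\begin{proof}
We need only consider Seifert pieces. Put a minimal genus Seifert surface $S$ in minimal position with the JSJ tori. As $\phi(\xi)\ne0$, it meets $X$ in horizontal surfaces, which are fibres of a fibration of $X$ over the circle. So $\ker\phi\cap\pi_1X$ is conjugate into $\pi_1S$. Now $f_*$ is injective on $\pi_1S$ by Proposition \ref{handles}, and $\ker f_*\le\ker\phi$.
\end{proof}

\begin{Claim}\label{outer}
The restriction of $f_*$ to $\pi_1E_0(k)$ is induced by a homeomorphism $E_0(k)\to E_0(k')$.
\end{Claim}

\begin{proof}
The group of each piece $X\subset E_0(k)$ maps into the stabilizer of a unique vertex of the JSJ tree of $G'$. This vertex lies over a piece $X'\subset E_0(k')$. If $X$ is Seifert fibred, then so is $X'$, and the fibre goes to a power of the fibre. This follows from the description of centralizers in \cite[Theorem VI.1.6]{JS}.

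Adjacent pieces go to distinct vertices. For two Seifert pieces, this is because their fibres are independent in the common torus. In the other cases it follows from Soma's theorem. The image of the common torus group fixes both vertices, and a subgroup $\Z^2$ fixes at most one edge. So the two vertices are adjacent, and the torus maps into the edge group between them.

Thus each injection $\pi_1X\to\pi_1X'$ preserves the peripheral structure, and it is induced by a covering \cite[Theorem 6.1]{Wa}. The resulting map of Bass--Serre trees is locally injective, hence injective. So $f_*$ embeds $\pi_1E_0(k)$ in $\pi_1E_0(k')$.

The tori $\partial E(c_i)$ lie on hyperbolic pieces, so they go to boundary tori of $E_0(k')$ of winding number zero. By Waldhausen's theorem again, the embedding is induced by a covering $E_0(k)\to E_0(k')$. Only $\partial E$ covers $\partial E'$, and it does so with degree $1$.
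\end{proof}

Number the companions $c_i'$ of $k'$ so that this homeomorphism sends $\partial E(c_i)$ to $\partial E(c'_i)$.

\begin{Claim}\label{inner}
The map $f_*$ sends $\pi_1E(c_i)$ into $\Gamma=\pi_1E(c_i')$.
\end{Claim}

\begin{proof}
The peripheral subgroups of a hyperbolic piece form a malnormal family. It follows that the groups $\pi_1E(c'_j)$ form a malnormal family in $G'$.

We work inwards through the JSJ pieces of $E(c_i)$. Let $X$ be a piece whose outer torus $T$ is known to map into $\Gamma$. If the meridian of $T$ dies, then so does the whole group of the knot exterior bounded by $T$. So suppose that it does not. There are three cases.

If $X$ is hyperbolic, it maps onto a hyperbolic piece on which $\phi'$ vanishes. So $f_*\pi_1X$ lies in a conjugate of some $\pi_1E(c'_j)$. This conjugate meets $\Gamma$ non-trivially, and hence equals $\Gamma$.

If $X$ is Seifert fibred and $f_*\xi\ne1$, then $f_*\pi_1X$ centralizes a non-trivial element of $\Gamma$. So it lies in $\Gamma$.

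If $X$ is Seifert fibred and $f_*\xi=1$, then $X$ is not a composing space, since there $\xi$ is the meridian. So $\pi_1X/\langle\xi\rangle$ is generated by torsion elements and the image of $\pi_1T$. As $G'$ is torsion-free, $f_*\pi_1X=f_*\pi_1T\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
All the manifolds involved are aspherical. So Claims \ref{outer} and \ref{inner} let us homotope $f$ to a map which is a homeomorphism $E_0(k)\to E_0(k')$ and sends each $E(c_i)$ to $E(c_i')$. These last maps are homeomorphisms on the boundary, so they have degree $1$, and $V(c_i)\ge V(c'_i)$. Equality follows from the additivity of volume.

Conversely, a degree $1$ map between exteriors of non-trivial knots preserves the longitude, and also the meridian by Property P \cite{KM}. So the given maps $E(c_i)\to E(c'_i)$ extend by the identity on $E_0(k)$ to a degree $1$ map $E(k)\to E(k')$. The volumes agree by additivity. The genera agree because the Thurston norm of $\phi$ is additive over the JSJ pieces \cite[Proposition 3.5]{EN}, and $\phi$ vanishes outside $E_0(k)$.
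\end{proof}

\section{Sequences, alternating knots and epimorphisms}\label{apps}

The first corollary replaces $\hat g$ by $g$ in \cite[Corollary 5]{BBRW}, and drops the assumption that $\hat g$ is finite.

\begin{Corollary}\label{length}
If $k_0$ is free and $k_0>k_1>\dots>k_n$, then $n+g(k_n)\le g(k_0)$. The bound $n\le g(k_0)$ is attained in every genus.
\end{Corollary}

\begin{proof}
A knot dominated by a free knot is free \cite[Proposition 14]{BBRW}. So by Theorem \ref{genus} the genus drops at each step. A connected sum of $g$ trefoils is fibred, hence free, and removing one summand at a time gives a sequence of length $g$.
\end{proof}

\begin{Corollary}\label{alt}
If $k$ is alternating and $k>k'$, then $g(k)>g(k')$ and $\deg\Delta_k>\deg\Delta_{k'}$. Every $1$-domination sequence starting at $k$ has length at most $\frac12\deg\Delta_k$.
\end{Corollary}

\begin{proof}
The knot $k$ is free and $\deg\Delta_k=2g(k)$ \cite{Cr}, while $\deg\Delta_{k'}\le2g(k')$.
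\end{proof}

This removes the prime power hypothesis from \cite[Corollaries 6 and 7]{BBRW}. The final remark of that paper obtains the rigidity statement, and the length bound $\deg\Delta_k$, assuming positive answers to questions on alternating knots posed there. Corollary \ref{alt} needs neither answer.

Our last result concerns equality in the inequality of \cite{SP}. It is the only one which depends on that preprint.

\begin{Corollary}\label{epi}
Let $\psi:\pi_1E(k)\to\pi_1E(k')$ be an epimorphism, where $g(k)=g(k')=g\ge1$. Suppose that $k'$ is hyperbolic, or that $\psi$ sends a peripheral subgroup into a peripheral subgroup. Then $\psi$ is induced by a proper map of degree $\pm1$. If all minimal genus Seifert surfaces of $k$ are free, then $\psi$ is an isomorphism.
\end{Corollary}

\begin{proof}
Use $\psi$ to define coefficients on $E$. S\'anchez-Peralta proves that $\D$ is the universal skew field of fractions of $\Q G'$ \cite{SP}. So the rank over $\D$ of a matrix over $\Q G'$ is at least the rank of its augmentation. Since $E$ is homotopy equivalent to a $2$-complex with $\chi=0$ and $H_2(E;\Q)=0$, it follows that $H_*(E)=0$.

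The skew field $\D$ is the Ore localization of the skew Laurent ring $\D_{K'}[t^{\pm1}]$. So $H_1(E_\infty;\D_{K'})$ is a finitely generated torsion module over this ring, and it has finite dimension over $\D_{K'}$.

We now argue as in \cite{Mi}. Let $S\subset E_\infty$ be a lift of a minimal genus Seifert surface. The images in $H_1(E_\infty)$ of the homology of the parts below $t^nS$ increase with $n$, have the same dimension, and exhaust the space. So each is the whole space, and the same is true of the parts above. By Mayer--Vietoris, $H_1(S)\to H_1(E_\infty)$ is onto. Since $\psi$ is surjective, $H_1(S)\to H_1(E'_\infty)$ is onto as well. The target has dimension $2g-1>0$, so in particular $\psi(\pi_1S)\ne1$.

If $\psi(\lambda)=1$, this map factors through the closed surface obtained by capping off $S$, whose $H_1$ has dimension $2g-2$. Hence $\psi(\lambda)\ne1$, and $\psi$ is injective on the peripheral subgroup. Under either hypothesis the image of that subgroup is peripheral. So $\psi$ is induced by a proper map of some degree $d\ne0$. Gabai's theorem on singular surfaces \cite{Ga} gives $|d|(2g-1)\le2g-1$, so $d=\pm1$. The last statement follows from Theorem \ref{genus}, after reversing an orientation if necessary.
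\end{proof}

The use of (J1) requires the image of the longitude to be peripheral, and we do not know whether the remaining hypothesis in Corollary \ref{epi} can be dropped.

\begin{Question}
Let $k$ be free. Is every epimorphism from $\pi_1E(k)$ onto the group of a knot of the same genus an isomorphism?
\end{Question}

\begin{thebibliography}{BBRW}

\bibitem[AZ]{AZ} I. Agol and Y. Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem[AJ]{AJ} Y. Antol\'in and A. Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. 158 (2022).

\bibitem[BBRW]{BBRW} M. Boileau, S. Boyer, D. Rolfsen and S. C. Wang, \emph{$1$-domination of knots}, arXiv:1511.07073. Numbering refers to the arXiv version.

\bibitem[BF]{BF} M. Boileau and S. Friedl, \emph{Epimorphisms of $3$-manifold groups}, arXiv:1602.06779.

\bibitem[BW]{BW} M. Boileau and S. C. Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. 43 (1996).

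\bibitem[CM]{CM} R. Canary and D. McCullough, \emph{Homotopy equivalences of $3$-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. 172 (2004).

\bibitem[Cr]{Cr} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. 69 (1959).

\bibitem[EN]{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.

\bibitem[FL]{FL} S. Friedl and W. L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. London Math. Soc. 118 (2019).

\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983).

\bibitem[Go]{Go} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. 257 (1981).

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

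\bibitem[He]{He} G. Herrmann, \emph{Sutured manifolds and $\ell^2$-Betti numbers}, Q. J. Math. 74 (2023); arXiv:1804.09519.

\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979).

\bibitem[Jo]{Jo} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, 1979.

\bibitem[Ka]{Ka} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992).

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Witten's conjecture and property P}, Geom. Topol. 8 (2004).

\bibitem[Li]{Li} P. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. 5 (1993).

\bibitem[L\"u]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Mc]{Mc} D. McCullough, \emph{Compact submanifolds of $3$-manifolds with boundary}, Quart. J. Math. Oxford 37 (1986).

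\bibitem[Mi]{Mi} J. Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem[SP]{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin $3$-manifold groups}, arXiv:2603.26580.

\bibitem[So]{So} T. Soma, \emph{A rigidity theorem for Haken manifolds}, Math. Proc. Cambridge Philos. Soc. 118 (1995).

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}

\end{document}
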